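# Short proofs of the Samotij–Sudakov theorems on Schur triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samotij and Sudakov found the least number of Schur triples in a set of given size in $\mathbb Z_p$ and $\mathbb Z_2^n$. Just above the sum-free threshold, they also found it in groups of type I and in $\mathbb Z_3^n$. We give short proofs of all four theorems, including their descriptions of the extremal sets. The proof for $\mathbb Z_p$ assumes neither Pollard's theorem nor the classification of its equality cases. The proof for type I covers a larger range than the original.

## 1. Results

For a subset $A$ of a finite abelian group $G$, let
$$\mathrm{ST}(A)=|\{(x,y,z)\in A^3:x+y=z\}|.$$
The set $A$ is *sum-free* if $\mathrm{ST}(A)=0$. The group $G$ is of *type I$(p)$* if $p$ is the least prime divisor of $|G|$ congruent to $2$ modulo $3$.

The following statements contain the four main results of Samotij and Sudakov [SS, Theorems 1.3–1.6].

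**Theorem A.** Let $p$ be an odd prime. Let $M_a\subseteq\mathbb Z_p$ consist of the first $a$ terms of $\frac{p-1}2,\frac{p+1}2,\frac{p-3}2,\frac{p+3}2,\dots,0$. If $3a\le p+1$, then $M_a$ is sum-free. If $3a>p+1$, then every $a$-element set $A\subseteq\mathbb Z_p$ satisfies
$$\mathrm{ST}(A)\ge\left\lfloor (3a-p)^2/4\right\rfloor,$$
with equality if and only if $A=\xi M_a$ for some $\xi\ne0$.

**Theorem B.** Let $G$ have order $n$ and type I$(p)$, and put $\varepsilon=\mathbf 1[p\ne2]$. If $A\subseteq G$ has $(\frac13+\frac1{3p})n+t$ elements, where $0\le t<n/(48p)$, then
$$\mathrm{ST}(A)\ge 3tn/p+\varepsilon t^2.$$
Writing $p=3k-1$, equality holds if and only if
$$A=\varphi^{-1}(\{k,\dots,2k-1\})\cup E$$
for a surjective homomorphism $\varphi:G\to\mathbb Z_p$ and a $t$-element sum-free set $E\subseteq\varphi^{-1}(k-1)$.

**Theorem C.** Let $A\subseteq\mathbb Z_2^n$ have $a$ elements, where $2^n-2^k\le a<2^n-2^{k-1}$ for an integer $k\ge0$. Then
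$$\mathrm{ST}(A)\ge(3a+2^k-2^{n+1})(2^n-2^k).$$
Equality holds if and only if there is a subgroup $K$ of order $2^k$ such that $\mathbb Z_2^n\setminus K\subseteq A$ and $A\cap K$ is sum-free. In particular, it holds for the set of binary representations of $2^n-1,\dots,2^n-a$.

**Theorem D.** If $A\subseteq\mathbb Z_3^n$ has $3^{n-1}+t$ elements, where $t\ge0$, then $\mathrm{ST}(A)\ge3^{n-1}t+t^2$. Equality holds for the union of $\{x:x_1=1\}$ and any $t$-element subset of $\{x:x_1=2\}$.

### Previous proofs, and what is new

**Theorem A.** The bound follows from Pollard's theorem [P]; see Lev [L], Huczynska, Mullen and Yucas [HMY], and [SS]. The harder part is uniqueness. The treatments of equality that I know, [SS] and [CPS], quote the classification of equality in Pollard's theorem, which is the subject of a fifteen-page paper [NOOS].

We obtain the bound and the progression structure from one short induction. It uses Pollard's decomposition, with two new points. First, the inductive conclusion concerns the *target* set, which never changes, so no structure has to be carried back through the induction. Second, in the one case where induction gives no information, the difference set is covered by two translates.

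**Theorem B.** The only earlier proof I know is in [SS], for $t\le n/(82p)$. It applies Kneser's theorem to a nearly sum-free set, distinguishes cases according to the index of the stabiliser, and then performs two rounds of exchanges of elements. We first pass to a *maximal* sum-free set. The classical argument of Diananda and Yap [DY] then applies with no error terms, and a direct count replaces the exchanges.

**Theorem C.** The proof in [SS] combines hyperplane induction with an eigenvalue bound. It needs estimates for several quadratic and cubic polynomials, and a separate analysis of equality. Huczynska, Rakhmonov and Yip [HRY] recently derived the theorem from a general majorization theorem, proved by compression. We keep the two ingredients of [SS], but apply them to the complement of $A$ inside its own span. The bound and the equality cases then follow together from two one-line identities.

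**Theorem D.** Johnson and Ravi [JR] recently gave a simple proof that removes the restriction on $t$ in [SS]. For completeness we include their argument in condensed form. No novelty is claimed for it.

### Quoted results

We quote only two classical theorems. A *progression* is an arithmetic progression with nonzero difference, and an *interval* is a progression with difference $1$.

**Vosper's theorem [V].** Let $p$ be prime and $X,Y\subseteq\mathbb Z_p$. If $|X|,|Y|\ge2$ and $|X+Y|\le|X|+|Y|-1\le p-2$, then $X$ and $Y$ are progressions with a common difference.

**Kneser's theorem [K].** If $X,Y$ are nonempty subsets of a finite abelian group and $H=\{g:X+Y+g=X+Y\}$, then $|X+Y|\ge|X|+|Y|-|H|$.

Kneser's theorem is used only for Theorem B. A remark in Section 3 shows that Theorem A does not need even Vosper's theorem.

## 2. Two elementary facts

Fix $A\subseteq G$ with $|A|=a$, and put $d(x)=|A\cap(A+x)|$. Then $d(-x)=d(x)$ and $\mathrm{ST}(A)=\sum_{x\in A}d(x)$. Inclusion–exclusion for the sets $A$, $A+x$, $A+x+y$ gives
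$$d(x)+d(y)+d(x+y)\ge 3a-|G|.\tag{1}$$

For $B\subseteq G$, put
$$D(B)=|\{(x,y)\in B^2:x+y\notin B\}|=\sum_{x\in B}|(B+x)\setminus B|.$$
If $B=G\setminus A$, then $|A\cap(z-A)|=2a-|G|+|B\cap(z-B)|$ for every $z$. Summing over $z\in A$ gives the standard complementation identity
$$\mathrm{ST}(A)=a(2a-|G|)+D(G\setminus A).\tag{2}$$

**Proof of Theorem D.** Take $y=x$ in (1). Since $2x=-x$, we get $d(x)\ge t$ for all $x$, so $\mathrm{ST}(A)\ge at$. In the stated example, the first coordinates of a Schur triple are $(1,1,2)$ or $(2,2,1)$. These give $3^{n-1}t$ and $t^2$ triples respectively. ∎

## 3. Groups of prime order

Fix $C\subseteq\mathbb Z_p$. Call a pair $(x,y)$ *good* if $x+y\in C$, and let $N(X,Y)$ be the number of good pairs in $X\times Y$.

**Lemma 1.** Let $X,Y\subseteq\mathbb Z_p$ satisfy $|Y|\le|X|$ and $|X|+|Y|<p$. Put $s=|X|+|Y|+|C|-p$. For every integer $0\le r\le|Y|$,
$$N(X,Y)\ge r(s-r).$$
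If equality holds with $0<r<|Y|$ and $2r\le s$, then $C$ is a progression.

**Proof.** We use induction on $|Y|$. The case $r=0$ is trivial. If $r=|Y|$, then each $y\in Y$ contributes $|(X+y)\cap C|\ge|X|+|C|-p=s-r$ good pairs. So assume $0<r<|Y|$.

For $g\in\mathbb Z_p$, put
$$I=Y\cap(X-g),\quad U=X\cup(Y+g),\quad X'=X\setminus(Y+g),\quad Y'=Y\setminus(X-g),$$
and let $i=i(g)=|I|$. Split $X\times Y$ into $X\times I$, $(I+g)\times Y'$ and $X'\times Y'$. Since $N(I+g,Y')=N(Y'+g,I)$ and $U=X\sqcup(Y'+g)$, we obtain Pollard's decomposition
$$N(X,Y)=N(U,I)+N(X',Y').\tag{3}$$

Call $g$ *proper* if $0<i<|Y|$. A proper $g$ exists: take distinct $y,y'\in Y$, use primality to find $x\in X$ with $x+y'-y\notin X$, and set $g=x-y$. For proper $g$, the induction hypothesis applies to $(U,I)$ with the same $s$, and to $(X',Y')$ with $s-2i$ in place of $s$. It gives:

- if $i\ge r$, then $N(U,I)\ge r(s-r)$;
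- if $i<r$, then $N(U,I)+N(X',Y')\ge i(s-i)+(r-i)(s-r-i)=r(s-r)$.

This proves the inequality.

Now suppose that equality holds and $2r\le s$. If $Y=\{y,y'\}$, then $r=1$ and
$$|X|+|C|+1-p=N(X,Y)\ge|X|+|(C-y)\cup(C-y')|-p.$$
Thus $C+(y-y')$ has at most one element outside $C$, so $C$ is a progression. Assume therefore that $|Y|\ge3$.

If some proper $g$ has $i>r$, apply the equality statement inductively to $(U,I)$ with parameter $r$. If some proper $g$ has $i<r$, apply it to $(X',Y')$ with parameter $r-i$. In both cases $C$ is a progression.

Otherwise, every proper $g$ has $i=r$. Then $N(X',Y')=0$ for every $g\in X-Y$. For proper $g$ this follows from (3), and for the other $g\in X-Y$ the set $Y'$ is empty.

Since $r(s-r)>0$, there is a good pair $(x,y)\in X\times Y$. For each $g\in X-Y$ we must have $x\notin X'$ or $y\notin Y'$. This says that
$$X-Y=(x-Y)\cup(X-y).\tag{4}$$
Both sets on the right contain $x-y$, so $|X-Y|\le|X|+|Y|-1\le p-2$. By Vosper's theorem, $X$ and $Y$ are progressions with a common difference. Sliding $Y$ over an end of $X$ now gives proper shifts with $i=1$ and with $i=2$. This contradicts the assumption that every proper shift has $i=r$. ∎

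**Proof of Theorem A.** Put $B=\mathbb Z_p\setminus A$ and $b=p-a$. Let $\|x\|$ be the cyclic distance from $x$ to $0$. If $3a\le p+1$, then every $x\in M_a$ has $\|x\|\ge\lceil b/2\rceil\ge a$. Hence the interval $M_a$ is disjoint from $M_a+x$, and $M_a$ is sum-free.

Let $3a>p+1$. Since $(3a-p)^2=4a(2a-p)+b^2$, identity (2) gives
$$\mathrm{ST}(A)-\lfloor(3a-p)^2/4\rfloor=D(B)-\lfloor b^2/4\rfloor.\tag{5}$$
Apply Lemma 1 with $C=A$ and $r=\lfloor s/2\rfloor$, taking $X=Y$ to be the smaller of $A$ and $B$:

- if $X=Y=A$, then $s=3a-p\ge2$ and $N(X,Y)=\mathrm{ST}(A)$;
- if $X=Y=B$, then $s=b$ and $N(X,Y)=D(B)$.

In both cases (5) is nonnegative, and it vanishes only if $A$ is a progression. (For $b\le1$, the set $A$ is automatically a progression.)

Dilation preserves $\mathrm{ST}$, so it remains to decide which intervals $A$ give equality. List the elements of the interval $B$ as $z_1,\dots,z_b$, in nondecreasing order of $\|z_j\|$. Then $\|z_j\|\ge\lfloor j/2\rfloor$ and $\lfloor j/2\rfloor\le b/2<\min(a,b)$. Therefore
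$$D(B)=\sum_{j=1}^b\min(\|z_j\|,a,b)\ge\sum_{j=1}^b\lfloor j/2\rfloor=\lfloor b^2/4\rfloor.$$
Equality holds exactly when the numbers $\|z_j\|$ are $0,1,1,2,2,\dots$, that is, when $A=\pm M_a$. ∎

**Remark (avoiding Vosper's theorem).** The contradiction at the end of Lemma 1 can also be obtained directly. Write $\alpha=|X|$ and $\beta=|Y|\ge3$.

The inequality of the lemma, with $r=1$ and $C$ the complement of the sumset, is the Cauchy–Davenport inequality for two sets whose sizes sum to less than $p$. So for every good pair, the two sets on the right of (4) share only $x-y$.

Translate $X$ and $Y$, and $C$ accordingly, so that the elements of $X$ and of $Y$ each sum to $0$. Summing the elements of (4), and then their squares, shows that
$$(\beta-1)x-(\alpha-1)y\qquad\text{and}\qquad(\beta-1)x^2+2xy+(\alpha-1)y^2$$
are constant on the good pairs in $X\times Y$. These pairs thus lie on a line with direction $(\alpha-1,\beta-1)$. Along this line the quadratic has leading coefficient $(\alpha-1)(\beta-1)(\alpha+\beta)$, which is nonzero in $\mathbb Z_p$. Hence $r^2\le N(X,Y)\le2$, and $r=1$.

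Finally, let $M=\{g:Y+g\subseteq X\}$. Then $\alpha\beta=\sum_g i(g)=\alpha+\beta-1+(\beta-1)|M|$, so $|M|=\alpha-1$. Since $M+Y\subseteq X$, Cauchy–Davenport gives $\beta\le2$, a contradiction.

## 4. Groups of type I

**Proof of Theorem B.** Put $w=n/p$ and $s=3|A|-n=w+3t$. Assume that $\mathrm{ST}(A)\le3tw+\varepsilon t^2$, so in particular $\mathrm{ST}(A)\le3ts$. We show that $\mathrm{ST}(A)=3tw+\varepsilon t^2$ and that $A$ has the stated form.

*Step 1: a nearby sum-free set.* By (1), the set $\{x\in A:d(x)<s/3\}$ is sum-free. It omits at most $3\,\mathrm{ST}(A)/s\le9t$ elements of $A$. Extend it to a sum-free set $P\subseteq G$ that is maximal under inclusion, and put $E=A\setminus P$ and $e=|E|$. Then
$$e\le9t,\qquad 3|P|\ge n+w-24t>n+w/2.\tag{6}$$

*Step 2: its structure* (compare [DY, GR]). Let $H$ be the stabiliser of $P-P$, with order $h$ and index $m$. The set $P+H$ has difference set $P-P$ and is disjoint from it. So $P+H$ is sum-free, and $P+H=P$ by maximality. Write $|P|=kh$. Kneser's theorem gives
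$$n-|P|\ge|P-P|\ge2|P|-h.$$
Together with (6), this yields $m<3k\le m+1$. Hence
$$m=3k-1,\qquad 3|P|=n+h,\qquad P-P=G\setminus P.$$
In particular $P=-P$. Also $h>w/2$ by (6), so $m<2p$.

As $m\equiv2\pmod3$, it has a prime factor congruent to $2$ modulo $3$, and this factor is at least $p$. Thus $m$ is itself prime and $h\le w$. Moreover, $k=1$ exactly when $p=2$.

If $k\ge2$, Vosper's theorem applied to $P/H$ and its negative shows that $P/H$ is a progression. This is trivial for $k=1$. Choose a surjective homomorphism $\varphi:G\to\mathbb Z_m$ with kernel $H$ such that $\varphi(P)$ is an interval. This interval is symmetric and avoids $0$, so
$$P=\varphi^{-1}(\{k,\dots,2k-1\}).$$

*Step 3: adding $E$ to $P$.* Each $x\in E$ has $\varphi(x)=j$ for an integer $j$ with $|j|\le k-1$. As $P=-P$, it forms $3|P\cap(P+x)|=3h(k-|j|)$ Schur triples with two elements of $P$.

Let $L$ be the set of $x\in E$ with $|j|=k-1$, and let $\ell=|L|$. If $k\ge2$, then $\pm(2k-2)\in\varphi(P)$. In that case each ordered pair $(x,y)\in L^2$ gives:

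- the triple $(x,y,x+y)$, if $\varphi(x)=\varphi(y)$;
- the two triples $(x,y-x,y)$ and $(y-x,x,y)$, otherwise.

Counting triples with one, two and three entries in $E$, we get
$$\mathrm{ST}(P\cup E)\ge3he+3h(e-\ell)+\varepsilon\ell^2+\mathrm{ST}(E)\ge3he+\varepsilon e^2.\tag{7}$$
The last step uses $e+\ell\le18t<3h$. Equality throughout (7) forces $E=L$, with $\varphi$ constant on $E$ and $E$ sum-free.

*Step 4: deleting $P\setminus A$.* Put $u=|P\setminus A|$ and $v=e-t$. The identity $|A|=|P|-u+e$ becomes
$$3v=3u+(w-h)\ge0.$$
Every Schur triple of $P\cup E$ has an entry in $E$, and two entries determine the third. So deleting $P\setminus A$ destroys at most $6ue$ triples. Therefore
$$\mathrm{ST}(A)\ge3e(h-2u)+\varepsilon e^2\ge3e(w-3v)+\varepsilon t^2=3tw+\varepsilon t^2+3v(w-3e).$$
Since $3e\le27t<w$, the bound follows. Equality forces $v=0$, hence $u=0$ and $m=p$, and it also forces equality throughout (7). After replacing $\varphi$ by $-\varphi$ if necessary, $A$ has the stated form.

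Conversely, let $A=P\cup E$ have that form. It has $3tw$ triples with exactly one entry in $E$, and none with zero or three. A difference of two elements of $E$ never lies in $P$, while their sum lies in $P$ exactly when $p\ne2$. This gives $\varepsilon t^2$ further triples. ∎

## 5. The group $\mathbb Z_2^n$

Put $f_q(b)=(q-b)(2b-q)$, and note that $f_q(b)\le q^2/8$ for all $b$.

**Lemma 2.** Let $B\subseteq\mathbb Z_2^n$ have $b$ elements, and let $q\ge1$ be a power of $2$. Then $D(B)\ge f_q(b)$. For $q/2<b\le q$, equality holds if and only if the span $K$ of $B$ has order $q$ and $K\setminus B$ is sum-free.

**Proof.** We use induction on $b$. We may assume $q/2<b\le q$, since otherwise $f_q(b)\le0$. Then $|K|\ge q$.

If $|K|=q$, identity (2) in the group $K$ gives $D(B)=f_q(b)+\mathrm{ST}(K\setminus B)$, as required. It remains to prove that $D(B)>f_q(b)$ when $|K|\ge2q$.

Choose a subgroup $H$ of index $2$ in $K$ that minimises $v=|B\setminus H|$. Since $B$ spans $K$, we have $v\ge1$.

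*Case 1: $v\ge q/4$.* For a character $\chi:K\to\{\pm1\}$, put $\widehat B(\chi)=\sum_{x\in B}\chi(x)$. For nontrivial $\chi$ we have $b-\widehat B(\chi)=2|B\setminus\ker\chi|\ge2v$. By orthogonality of characters,
$$D(B)=\frac1{|K|}\sum_\chi\widehat B(\chi)^2\bigl(b-\widehat B(\chi)\bigr)\ge2v\Bigl(b-\frac{b^2}{|K|}\Bigr)\ge vb>\frac{q^2}8\ge f_q(b).$$

*Case 2: $v<q/4$.* Put $B_0=B\cap H$, $B_1=B\setminus H$ and $u=|B_0|=b-v$. For each $y\in B_1$, the set $y+B_0$ avoids $H$, so at least $u-v$ of its elements lie outside $B$. Hence
$$D(B)\ge D(B_0)+2v(u-v),$$
with equality only if $B_1+B_1\subseteq B_0$. By induction, $D(B_0)$ is at least both $f_q(u)$ and $f_{q/2}(u)$. Expanding gives
$$\begin{aligned}
f_q(u)+2v(u-v)&=f_q(b)+6v\,(u-q/2),\\
f_{q/2}(u)+2v(u-v)&=f_q(b)+6(q/4-v)(q/2-u).
\end{aligned}$$
Thus $D(B)\ge f_q(b)$, and equality would require $u=q/2$, $D(B_0)=0$ and $B_1+B_1\subseteq B_0$. Then $B_0$ would be a subgroup of order $q/2$, with $B_1$ inside one of its cosets. This would give $|K|=q$, a contradiction. ∎

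**Proof of Theorem C.** Apply Lemma 2 to $B=\mathbb Z_2^n\setminus A$ with $q=2^k$. By (2),
$$\mathrm{ST}(A)\ge a(2a-2^n)+f_q(2^n-a)=(3a+q-2^{n+1})(2^n-q).$$
The equality condition is that of Lemma 2, because $K\setminus B=A\cap K$ and any subgroup of order $q$ containing $B$ is its span.

For the stated example, let $K$ consist of the binary representations of $0,\dots,q-1$. Its complement lies in $A$. Every element of $A\cap K$ has binary digit $1$ in the place of value $q/2$, so $A\cap K$ is sum-free. (For $q=1$ this set is empty.) ∎
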